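\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Variational characterization of the speed of reaction diffusion fronts for general diffusion laws and reaction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider travelling fronts of $u_t=\partial_xA(u,u_x)+f(u)$. For the flux $A=|\partial_xu^m|^{p-2}\partial_xu^m$, with $m(p-1)\ge1$ and $f$ concave, Benguria and Depassier expressed the minimal speed as the supremum of an integral functional. We find the exact range of validity of this principle: it holds for all continuous monostable reaction terms if and only if $A(u,1/s)$ is convex in $s$. Thus it holds for all $m>0$, $p>1$, with no concavity or smoothness of $f$, and it fails for the mean curvature flux. An exponentially weighted version is exact for every increasing flux. We give a necessary and sufficient condition for the supremum to be attained. For doubly nonlinear diffusion this condition is equivalent to the front being pushed, up to a logarithmic threshold whose sharp constant is $3/(2p)$. Variational principles for reaction terms of arbitrary sign are also obtained.

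\medskip\noindent
MSC: 35K57, 35K65, 35C07, 35K55, 58E30.
\end{abstract}

\section{Introduction}

This paper is concerned with the speed of the fronts of the scalar equation
\begin{equation}\label{pde}
\partial_tu=\partial_xA(u,\partial_xu)+f(u),\qquad f(0)=f(1)=0,
\end{equation}
in which the flux $A(u,u_x)=D(u,u_x)\,u_x$ depends in a general way on the concentration and on its gradient. The main example is doubly nonlinear diffusion,
\begin{equation}\label{dn}
A=|\partial_xu^m|^{p-2}\partial_xu^m,\qquad m>0,\quad p>1,
\end{equation}
for which we write $\gamma=m(p-1)-1$. If $f>0$ in $(0,1)$, the speeds of the fronts fill a half line $[c_*,\infty)$, possibly empty. The minimal speed $c_*$ is rarely known explicitly.

For linear diffusion, Hadeler and Rothe \cite{HR} characterized $c_*$ by a min--max formula, which produces upper bounds. Benguria and Depassier found two integral principles which produce lower bounds, one for positive reaction terms \cite{BD96a} and one for reaction terms of any sign \cite{BD96b}. The relations among these principles are described in \cite{BD20}. Density dependent diffusion and convection are treated in \cite{BD95,BDM}, and recently by optimal control in \cite{CFB}; in these works the flux is linear in $u_x$. For the $p$-Laplacian with positive $f$, Gavioli and Sanchez \cite{GS} obtained $c_*$ from a constrained minimum problem. Existence of fronts and estimates of their speed are available in great generality, see \cite{AV,Ma,GM,DJKZ} for fluxes of power type and \cite{AC} for general fluxes.

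The closest earlier result is Theorem 1 of Benguria and Depassier \cite{BD17}. It states that for the flux (\ref{dn}), if $\gamma\ge0$ and $f\in C^1[0,1]$ is positive in $(0,1)$ and concave, then
\begin{equation}\label{old}
c_*=\sup_{g\in\D}\ p\Big(\frac{m}{p-1}\Big)^{(p-1)/p}\,
\frac{\int_0^1h^{1/p}\,(u^{m-1}fg)^{(p-1)/p}\,du}{\int_0^1g\,du},
\end{equation}
and that the supremum is attained when $\gamma>0$. Here $\D$ is the set of positive integrable functions $g\in C^1(0,1)$ with $h\equiv-g'>0$.

Our aim is to decide for which diffusion laws and reaction terms such a formula is true. For a general flux, (\ref{old}) takes the form
\begin{equation}\label{new}
c_*=\sup_{g\in\D}\ \frac{1}{\int_0^1g\,du}\int_0^1\inf_{v>0}\Big[h\,A(u,v)+\frac{g\,f}{v}\Big]du .
\end{equation}
Our main result (Theorem \ref{main}) is that (\ref{new}) holds for all monostable $f$ if and only if
\begin{equation}\tag{C}
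s\mapsto A(u,1/s)\ \text{ is convex on }(0,\infty)\text{ for every }u\in(0,1).
\end{equation}
For differentiable $A$, (C) says that $v^2\partial_vA$ is nondecreasing in $v$. It is satisfied by (\ref{dn}) for all $m>0$, $p>1$, by sums of such fluxes, and by the bounded fluxes $v/(1+v)$ and $\arctan v$. It is violated by the mean curvature flux $v/\sqrt{1+v^2}$, and also by the smooth, uniformly parabolic flux $\eps v+v/\sqrt{1+v^2}$ when $0<\eps<5^{-5/2}$. We show that an exponential weight in the flux variable restores exactness for every law.

We then determine when a maximizer exists. For linear diffusion it is known to exist when $c_*$ exceeds the linear speed \cite{BD96a}. We prove the corresponding statement for general laws, and show that its converse is true up to a sharp logarithmic threshold and false beyond it. Finally we remove the sign condition on $f$. For the flux (\ref{dn}) this is done for every continuous $f$ that admits a front. For sign changing $f$ we do not treat laws which violate (C).

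The device of multiplying the phase space equation by $g$ and optimizing pointwise, and the form of the optimal $g$, are due to Benguria and Depassier. The difference here is in the proof of exactness. We build trial functions from the trajectories with $c<c_*$, which miss the origin, and not from the minimal front. No asymptotic analysis at $u=0$ is then needed.

The paper is arranged as follows. Section 2 contains the variational principle and Section 3 the existence of maximizers. In Section 4 we specialize to (\ref{dn}) and derive upper and lower bounds. Section 5 deals with reaction terms of arbitrary sign. The logarithmic threshold is proved in the Appendix.

\section{Variational Principle}

Throughout, $A$ is continuous on $(0,1)\times[0,\infty)$ and strictly increasing in its second variable, with $A(u,0)=0$. It may degenerate or be singular at $u=0$ and $u=1$. The function $f$ is continuous on $[0,1]$ and vanishes at the endpoints.

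A front of speed $c$ is a wave $U(x+ct)$ with $U(-\infty)=0$ and $U(\infty)=1$. On the interval where $0<U<1$, which may be bounded, we require $U'>0$ and $cU'=(A(U,U'))'+f(U)$, and the flux must tend to zero at both ends of this interval. Define $\rho(u,y)$ for $y>0$ by
\[
\rho(u,y)=1/v\quad\text{if } y=A(u,v),\qquad \rho(u,y)=0\quad\text{if } y\ge \sup_vA(u,v).
\]
Then $\rho$ is continuous and nonincreasing in $y$, and $\rho\to\infty$ as $y\to0$, locally uniformly in $u$. The inverse of a decreasing convex function is convex, so (C) is equivalent to the convexity of $\rho(u,\cdot)$ for every $u$. As a function of $u$, the flux $y=A(U,U')$ solves
\begin{equation}\label{ode}
y'=c-R(u,y),\qquad y>0\ \text{ in }(0,1),\qquad R(u,y)\equiv f(u)\rho(u,y),
\end{equation}
with $y(0)=y(1)=0$. Conversely, such a solution gives a profile through $\xi=\int_{1/2}^U\rho(s,y(s))\,ds$. If the flux is bounded, this profile may have jumps, across which $y'=c$ is the Rankine--Hugoniot condition. We admit these profiles (cf.\ \cite{AC}). So from now on a \emph{front} is a solution of (\ref{ode}) with $y(0)=y(1)=0$, and $c_*$ is the infimum of the speeds of all fronts, with $c_*=\infty$ if there is none.

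We call $f$ \emph{monostable} if $f>0$ in $(0,1)$ and
\begin{equation}\label{int}
\int_0^1R(u,\eta)\,du<\infty\qquad\text{for every constant }\eta>0 .
\end{equation}
Condition (\ref{int}) is automatic for the flux (\ref{dn}). In general it is necessary for the existence of a front, because a front has $\int_0^1R(u,y)\,du=c$ and $y\le\eta$ near the endpoints.

For $g\in\D$, the functional in (\ref{new}) can be written as
\begin{equation}\label{J}
\J[g]=\frac{\int_0^1\Phi\,du}{\int_0^1g\,du},\qquad \Phi(u)=\inf_{y>0}\big[h\,y+g\,R(u,y)\big]\ge0 .
\end{equation}
For $K>0$, $c\ge0$ and a positive function $g$, absolutely continuous on $[0,1]$ but not necessarily monotone, we also define, with $h=-g'$,
\begin{equation}\label{IK}
I_K[g,c]=\int_0^1\inf_{y>0}\Big[h\,\frac{1-e^{-Ky}}{K}+g\,e^{-Ky}\big(R(u,y)-c\big)\Big]du .
\end{equation}
The integrand lies between $-|h|/K-cg$ and $h/K$, so $I_K$ is finite. When $K\to0$ the bracket in (\ref{IK}) tends to the bracket in (\ref{J}) minus $cg$.

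\begin{theorem}[Variational characterization of $c_*$]\label{main}
\ 

\noindent i) If $A$ satisfies (C), then for every monostable $f$,
\[
c_*=\sup\{\J[g]\mid g\in\D\}\in(0,\infty].
\]

\noindent ii) If $A$ does not satisfy (C), there is a monostable $f$ for which $\sup_{g\in\D}\J[g]<c_*<\infty$.

\medskip\noindent iii) For every $A$ and every monostable $f$,
\[
c_*=\sup\{c\ge0\mid I_K[g,c]>0\text{ for some $K$ and $g$}\}.
\]
\end{theorem}

We shall use the following comparison property, valid for $f\ge0$.
\begin{quote}
(P) If $y'\ge c-R(u,y)$ and $W'\le c-R(u,W)$, and $y>W$ at some point, then $y-W$ is nondecreasing to the right of that point.
\end{quote}
Indeed, $(y-W)'\ge R(u,W)-R(u,y)\ge0$ as long as $y>W$. The next lemma is a standard shooting argument (compare \cite{HR,Ma,AC}), which we prove under the present hypotheses.

\begin{lemma}\label{shoot}
Let $f$ be monostable. For each $c\ge0$, (\ref{ode}) has a unique solution $y_c$ with $y_c(1)=0$. It is continuous on $[0,1]$, and
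\begin{equation}\label{yc}
\int_0^1R(u,y_c)\,du=c+y_c(0),\qquad 0\le y_c-y_{c'}\le c'-c\quad\text{for }c\le c'.
\end{equation}
Moreover $c_*>0$, and $y_c(0)=0$ if and only if $c\ge c_*$. If $W\in C^1(0,1)$ is positive, $W(0)=0$ and $W'+R(u,W)\le c$, then $c_*\le c$.
\end{lemma}

\begin{proof}
By (\ref{int}) and Carath\'eodory's theorem we can solve (\ref{ode}) backwards from $y(1)=\eps>0$. For every $\eta\ge\eps$ we have $-y'\le R(u,\eta)$ wherever $y>\eta$, so
\begin{equation}\label{upper}
y(u)\le\eta+\int_u^1R(s,\eta)\,ds .
\end{equation}
Given $[u_1,u_2]\subset(0,1)$, choose $\delta>0$ with $R\ge c+1$ on $[u_1,u_2]\times(0,\delta]$. Then $y(u)\ge\min(\delta,u_2-u)$ on $[u_1,u_2]$, since otherwise $y$ would vanish before $u_2$. Hence $y$ exists on $(0,1)$. As $\eps\to0$, a subsequence converges locally uniformly to a positive solution $y_c$ which satisfies (\ref{upper}) for all $\eta>0$. In particular $y_c(1)=0$. Since $y_c-cu$ is monotone and bounded, $y_c(0)$ exists, and integration gives the first part of (\ref{yc}).

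Uniqueness and the inequality $y_{c'}\le y_c$ follow from (P) and the condition at $u=1$. Then $(y_c-y_{c'})'\ge c-c'$, which gives the rest of (\ref{yc}). So $y_c(0)$ is continuous and nonincreasing in $c$. It is positive at $c=0$, because $y_0$ is positive and nonincreasing, and no front has $c<0$. This proves the statements on $c_*$. Finally, if $W$ is as stated then $c\ge0$, and $y_c(0)>0$ would give $y_c-W\ge y_c(0)$ on $(0,1)$ by (P). This contradicts $y_c(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Any $g\in\D$ is decreasing and integrable, so $ug(u)\to0$ as $u\to0$. A front $y$ of speed $c$ satisfies $y\le cu$, hence $gy$ vanishes at both endpoints. Integrating $hy+gR(u,y)=cg-(gy)'$ we get
\begin{equation}\label{identity}
c\int_0^1g\,du=\int_0^1\big[hy+gR(u,y)\big]du\ \ge\int_0^1\Phi\,du .
\end{equation}
Thus $\J[g]\le c_*$ for every law.

\medskip\noindent
{\bf i) Convex laws.} Let $0\le c<c_*$ and $Z=y_c$, so that $Z(0)>0$. For $\tau>0$ put
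\[
a(u)=\frac{R(u,Z)-R(u,Z+\tau)}{\tau}\ge0,\qquad g(u)=\exp\Big(-\int_0^u(a+\tau)\,ds\Big).
\]
By (\ref{yc}), $a$ is integrable. Hence $g\in\D$, $g\le g(0)=1$ and $h=(a+\tau)g$. For $y\notin[Z,Z+\tau]$, convexity gives $ay+R(u,y)\ge aZ+R(u,Z)$. For $y\in[Z,Z+\tau]$, monotonicity gives $ay+R(u,y)\ge aZ+R(u,Z+\tau)$. Therefore
\[
\Phi\ge g\,[aZ+R(u,Z+\tau)]=cg-(gZ)'-g\,\big[\tau Z+R(u,Z)-R(u,Z+\tau)\big],
\]
and, integrating,
\[
\int_0^1\Phi\,du\ge c\int_0^1g\,du+Z(0)-\int_0^1\big[\tau Z+R(u,Z)-R(u,Z+\tau)\big]du .
\]
The last integral tends to zero with $\tau$, by dominated convergence. So $\J[g]>c$ for small $\tau$, which proves i).

\medskip\noindent
{\bf ii) Nonconvex laws.} Let $\hat\rho(u,\cdot)$ be the convex envelope of $\rho(u,\cdot)$, so that $0\le\hat\rho\le\rho$. The affine function $y\mapsto(\Phi-hy)/(gf)$ lies below $\rho$, hence below $\hat\rho$. Therefore, for any positive $f$,
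\begin{equation}\label{env}
\Phi\le hW+gf\hat\rho(u,W)\qquad\text{for all }W>0 .
\end{equation}
Since (C) fails, for some $u_0$ the graph of $\rho(u_0,\cdot)$ lies strictly above one of its chords at some point $\bar y$. Translating this chord and using continuity, we find $\delta\in(0,\bar y)$ such that
\begin{equation}\label{gap}
\hat\rho(u,y_1)\le\rho(u,y_2)-\delta\qquad\text{if }\ |u-u_0|,\ |y_1-\bar y|,\ |y_2-\bar y|\le\delta .
\end{equation}
In particular $\rho(u,y)\ge\delta$ for $|u-u_0|\le\delta$ and $y\le\bar y+\delta$.

Set $c=\bar y/u_0$ and choose $b\in(u_0,1)$ with $b-u_0\le\delta$ and $cb\le\bar y+\delta$. Define
\[
Y(u)=cu-cb\,\frac{(u-u_0)_+^2}{(b-u_0)^2}\ \text{ on }[0,b],\qquad Y=0\ \text{ on }[b,1].
\]
On $(0,b)$ we have $0<Y\le\bar y+\delta$. Let $f_0=(c-Y')/\rho(u,Y)$ on $(u_0,b)$, and $f_0=0$ elsewhere. Then $f_0$ is continuous on $[0,1]$ and positive on $(u_0,b)$.

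Choose $b'\in(u_0,b)$ with $|Y-\bar y|\le\delta/2$ on $[u_0,b']$. Choose a continuous $\chi$ supported in $[u_0,b']$, with $0\le\chi\le\delta f_0$ and $0<\int\chi\le\delta/2$. For $0<\eps<\min(c,\int\chi)$ put
\[
W(u)=Y(u)-\eps u+\int_0^u\chi\,ds .
\]
Then $W$ is Lipschitz, $W(0)=0$, $|W-Y|\le\delta/2$, $W>Y$ on $[b',1]$, and $W>0$ on $(0,1]$. We claim that
\begin{equation}\label{super}
W'+f_0\,\hat\rho(u,W)\le c-\eps\qquad\text{for }u\ne b .
\end{equation}
This is clear where $f_0=0$. On $(u_0,b')$, by (\ref{gap}), the left side is at most $Y'-\eps+\chi+f_0(\rho(u,Y)-\delta)\le c-\eps$. On $[b',b)$ we have $\chi=0$ and $\hat\rho(u,W)\le\rho(u,Y)$, which gives the same bound.

Now let
\[
f=f_0+\frac{\eps}{2}\,\frac{u(1-u)}{1+\rho(u,\omega(u))},\qquad \omega=\min\big(W,\,u(1-u)\big).
\]
Since $\omega\to0$ at both endpoints, $f$ is monostable. Since $\omega\le u$, the function $R(u,u)$ is bounded, and the last part of Lemma \ref{shoot}, applied to the function $u$, gives $c_*<\infty$. Since $\omega\le W$, (\ref{env}) and (\ref{super}) give $\Phi\le(c-\eps/2)g-(gW)'$. As $gW\to0$ at $u=0$, it follows that
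\[
\J[g]\le c-\eps/2\qquad\text{for every }g\in\D .
\]
On the other hand, suppose that $y$ is a front of speed $c'<c$. Then $y(u_0)\le c'u_0<Y(u_0)$, while $Y'\ge c'-R(u,Y)$ on $[u_0,b)$. By (P), $y(b)<Y(b)=0$, which is impossible. Hence $c_*\ge c$, and ii) follows.

\medskip\noindent
{\bf iii) Arbitrary laws.} If $c\ge c_*$, insert the front $y=y_c$ in the bracket of (\ref{IK}). The bracket becomes $-\big(g(1-e^{-Ky})/K\big)'$, whose integral is zero. So $I_K[g,c]\le0$.

If $0\le c<c_*$, let $Z=y_c$ and $g=e^{KZ}$. Then $h=-KZ'g$, and the bracket equals
\[
\frac hK+e^{K(Z-y)}\big(R(u,y)-R(u,Z)\big).
\]
The second term is nonnegative for $y\le Z$, and is at least $-R(u,Z)$ for $y>Z$. By (\ref{yc}),
\[
I_K[g,c]\ge\frac{e^{KZ(0)}-1}{K}-c-Z(0).
\]
Since $Z(0)>0$, this is positive for large $K$.
\end{proof}

\begin{remark}
A convective term $k(u)u_x$, with $k\in C[0,1]$, may be added to the right side of (\ref{pde}). In a suitable moving frame $k\ge0$, and the proofs of i) and iii) apply unchanged to $R=f\rho+k$. The functional $\J$ acquires the term $\int kg/\int g$.
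\end{remark}

\section{Existence of a maximizer}

We call the law \emph{regular} if $A(u,\cdot)$ is unbounded and $\partial_vA$ is continuous and positive on $(0,1)\times(0,\infty)$. Then $\partial_y\rho=-1/(v^2\partial_vA)$ is continuous and negative.

Let $c_e$ be the infimum of the numbers $c$ for which $W'+R(u,W)\le c$ has a positive $C^1$ solution on some interval $(0,\eps]$, with $W(0)=0$. This number depends only on the equation near $u=0$, and $0\le c_e\le c_*$. It takes the place of the linear speed, and we say that the minimal front is \emph{pushed} if $c_*>c_e$.

\begin{theorem}\label{max}
Let $A$ be regular and satisfy (C), and let $f$ be monostable with $c_*<\infty$. Put $y_*=y_{c_*}$ and
\begin{equation}\label{gt}
\tilde g(u)=\exp\int_{1/2}^u\partial_yR(s,y_*(s))\,ds .
\end{equation}

\noindent i) The supremum of $\J$ is attained if and only if $\tilde g$ is integrable. The maximizers are then the positive multiples of $\tilde g$.

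\medskip\noindent ii) If the minimal front is pushed, the supremum is attained.
\end{theorem}

\begin{proof}
i) By (\ref{identity}), $\J[g]=c_*$ if and only if $y_*(u)$ minimizes $hy+gR(u,y)$ for almost every $u$. By convexity and continuity this means $g'=g\,\partial_yR(u,y_*)$, that is, $g$ is a multiple of $\tilde g$. Since $\tilde g'<0$, we have $\tilde g\in\D$ exactly when $\tilde g$ is integrable.

ii) Choose $c'\in(c_e,c_*)$ and a corresponding $W$ on $(0,\eps]$. For $c'\le c<c_*$ we have $y_c(0)>W(0)$, so $y_c>W$ on $(0,\eps]$ by (P). Letting $c\to c_*$ and using (\ref{yc}), we get $y_*\ge W$. By convexity,
\[
\big(\tilde g\,(y_*-W)\big)'\ge\tilde g\,\big[c_*-c'+R(u,W)-R(u,y_*)-\partial_yR(u,y_*)(W-y_*)\big]\ge(c_*-c')\,\tilde g .
\]
Integrating, and using $y_*\ge W$ at the lower limit, we find $(c_*-c')\int_0^\eps\tilde g\,du\le\tilde g(\eps)\,y_*(\eps)<\infty$. Since $\tilde g$ is decreasing, it is integrable on $(0,1)$.
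\end{proof}

For linear diffusion $\int\tilde g\,du$ is a multiple of $\int e^{-c_*\xi}\,U'^2\,d\xi$. So i) extends the finite weighted energy condition of Lucia, Muratov and Novaga \cite{LMN}.

\section{Doubly nonlinear diffusion: the speed and its bounds for all $\gamma$}

In this section $A$ is given by (\ref{dn}), with arbitrary $m>0$ and $p>1$. We write
\[
r=\frac1{p-1},\qquad p'=1+r,\qquad F(u)=m\,u^{m-1}f(u),\qquad C_p=\frac{p}{(p-1)^{1/p'}}\le2 .
\]
The law is regular and satisfies (C), and $R=Fy^{-r}$. Minimizing in (\ref{J}) gives $\Phi=C_p\,h^{1/p}(Fg)^{1/p'}$, so $\J$ is the functional in (\ref{old}).

\begin{theorem}\label{dnthm}
Formula (\ref{old}) holds for all $m>0$, $p>1$ and every continuous $f$ which is positive in $(0,1)$. Suppose in addition that $F(u)/u^r\to\kappa\in[0,\infty)$ as $u\to0$, and let $c_0=C_p\,\kappa^{1/p'}$. Then $c_0\le c_*<\infty$, and the following hold.

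\medskip\noindent i) If $c_*>c_0$, in particular if $\kappa=0$, there is a maximizer, unique up to a constant factor.

\medskip\noindent ii) If $c_*=c_0$, there is no maximizer, provided that near $u=0$
\begin{equation}\label{log}
F(u)\ge\kappa u^r\Big(1-\frac{3}{2p\,\log^2u}\Big).
\end{equation}

\noindent iii) Statement ii) is false if $3/(2p)$ is replaced by any larger constant, even for $\gamma=0$ and $f\in C^1[0,1]$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{main} i). Under the additional hypothesis $R(u,u)=F/u^r$ is bounded, so $c_*<\infty$ by Lemma \ref{shoot}. Note that $c_0=\inf_{\lambda>0}(\lambda+\kappa\lambda^{-r})$. The choice $W=\lambda u$ shows that $c_e\le c_0$, and i) follows from Theorem \ref{max}.

To see that $c_*\ge c_0$ we may assume $\kappa>0$. Let $\ell=\limsup_{u\to0}y_*/u\le c_*$. From $y_*/u=c_*-u^{-1}\int_0^uFy_*^{-r}ds$ we obtain $\ell\le c_*-\kappa\lambda^{-r}$ for every $\lambda>\ell$. Hence $\ell>0$ and $c_*\ge\ell+\kappa\ell^{-r}\ge c_0$. Parts ii) and iii) are proved in the Appendix.
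\end{proof}

If $\gamma>0$ and $f\le Cu$, then $\kappa=0$. If $\gamma=0$ and $f\in C^1$, then $\kappa=mf'(0)$ and $c_0=(m^2p^{m+1}f'(0))^{1/(m+1)}$, the speed found in \cite{AV} for concave $f$. These are the two cases of \cite{BD17}. When $\gamma=0$ and $f'$ is H\"older continuous, (\ref{log}) holds. So in that case a maximizer exists if and only if $c_*>c_0$, and there is none at the transition between pulled and pushed fronts.

The principle also determines $c_*$ up to a factor of two, and decides when it is finite. Let $V(u)=\int_0^uF\,ds$ and
\[
M=\sup_{0<u\le1}\frac{p'\,V(u)}{u^{p'}},\qquad N=\sup_{0<u\le1}\frac1u\int_0^u\frac{F(s)}{s^r}\,ds .
\]

\begin{lemma}\label{bounds}
For all $m>0$, $p>1$ and $f$ positive in $(0,1)$,
\[
M^{1/p'}\le c_*\le C_p\,N^{1/p'}\le C_p\,M^{1/p'}.
\]
In particular, fronts exist if and only if $\int_0^us^{m-1}f(s)\,ds=O(u^{p/(p-1)})$ as $u\to0$.
\end{lemma}

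\begin{proof}
A front satisfies $(y^{p'}/p')'=cy^r-F$ and $y\le cu$. Hence $V(u)\le c\int_0^uy^r\,ds\le c^{p'}u^{p'}/p'$, which is the first inequality. For $g\in\D$ we have $\int uh\le\int g$. We also have $\int Fu^{-r}g\le N\int g$, because the superlevel sets of $g$ are intervals starting at $0$. By H\"older's inequality,
\[
\int_0^1h^{1/p}(Fg)^{1/p'}du=\int_0^1(uh)^{1/p}(Fu^{-r}g)^{1/p'}du\le N^{1/p'}\int_0^1g\,du,
\]
and (\ref{old}) gives the second inequality. Finally, if $M<\infty$, then $\int_0^uFs^{-r}ds=V(u)u^{-r}+r\int_0^uVs^{-p'}ds\le Mu$.
\end{proof}

The Zeldovich--Frank--Kamenetskii type bound of \cite{BD17} corresponds to taking $u=1$ in the definition of $M$. The bound in terms of $N$ is due to Marcelli \cite{Ma}, who assumes $F$ continuous on $[0,1]$ and the existence of $\lim_{u\to0}F/u^r$.

\section{Reaction terms of arbitrary sign}

If $f$ changes sign, the infimum in (\ref{J}) is $-\infty$ wherever $f<0$. We give two replacements for Theorem \ref{main}.

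The first extends the principle of \cite{BD96b}, which is the case of linear diffusion. Let
\[
A(u,v)=\phi\big(d(u)\,v\big),
\]
where $d$ is continuous and positive in $(0,1)$, $\phi\in C[0,\infty)\cap C^1(0,\infty)$, $\phi(0)=0$, and $q\phi'(q)$ is positive and nondecreasing. Assume that $F=df$ is integrable. All this holds for (\ref{dn}) and any continuous $f$. The function $E(q)=\int_0^qs\phi'(s)\,ds$ is convex and strictly increasing. Let $Q$ be its inverse and let $E^*(t)=\sup_{q\ge0}(tq-E(q))$. In the variable $z=E(\phi^{-1}(y))$, a front is a solution of
\begin{equation}\label{z}
z'=c\,Q(z)-F(u),\qquad z>0\ \text{ in }(0,1),\qquad z(0)=z(1)=0 .
\end{equation}
Since $c\int Q(z)=\int F$, every speed has the sign of $\int_0^1F\,du$. If this integral vanishes then $c=0$. If it is negative, the substitution $u\mapsto1-u(-x,t)$ reverses its sign. It therefore suffices to consider a positive integral. For bounded $g\in\D$ define
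\[
\mathcal L[g]=\inf\Big\{c>0\ \Big|\ \int_0^1h\,E^*\Big(\frac{cg}{h}\Big)du\ge\int_0^1Fg\,du\Big\}.
\]

\begin{theorem}\label{sign}
Let $A$ and $F$ be as above, with no sign condition on $f$. Suppose that $\int_0^1F\,du>0$ and that a front exists. Then there is a front of minimal speed $c_*>0$, and $c_*=\sup\mathcal L[g]$, the supremum being over bounded $g\in\D$. For the flux (\ref{dn}), with any $m>0$ and $p>1$, this reads
\begin{equation}\label{second}
c_*^{\,p/(p-1)}=p'\,(p-1)^{r}\,\sup_g\frac{\int_0^1m\,u^{m-1}f\,g\,du}{\int_0^1g^{p'}h^{-r}\,du}.
\end{equation}
\end{theorem}

\begin{proof}
Let $z$ be a front of speed $c$ and put $q=Q(z)$. Multiplying (\ref{z}) by $g$ and integrating by parts,
\[
\int_0^1Fg\,du=\int_0^1\big[cgq-hE(q)\big]du\le\int_0^1hE^*(cg/h)\,du .
\]
Hence $\mathcal L[g]\le c_*$.

Fix a front $\bar z$, of speed $\bar c$. Extend $Q$ by zero to negative arguments. It is nondecreasing and grows at most linearly. So for $0<c\le\bar c$ the equation in (\ref{z}) has a solution $z_c$ on $[0,1]$ with $z_c(1)=0$, and $z_c\le\|F\|_1$. As in (P), this solution is unique and nonincreasing in $c$. In particular $z_c\ge\bar z>0$ in $(0,1)$. For $c<c'$ we have $(z_c-z_{c'})'\ge-(c'-c)\,Q(\|F\|_1)$, so $z_c(0)$ is continuous in $c$. Also $z_c(0)=\int F-c\int Q(z_c)>0$ for small $c$. It follows that $c_*>0$, that $z_{c_*}$ is a front, and that $z_c(0)>0$ for $0<c<c_*$.

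For such $c$, let $q=Q(z_c)$, which is positive on $[0,1)$, and put
\[
g(u)=\exp\Big(-\int_0^u\frac{c}{E'(q)}\,ds\Big).
\]
Then $g\in\D$, $g\le1$ and $cg/h=E'(q)$. Young's inequality is therefore an equality, and
\[
\int_0^1hE^*(cg/h)\,du=\int_0^1\big[cgq-hz_c\big]du=\int_0^1\big[Fg+(gz_c)'\big]du=\int_0^1Fg\,du-z_c(0).
\]
Since $z_c(0)>0$ and $E^*$ is nondecreasing, $\mathcal L[g]\ge c$. This proves $c_*=\sup\mathcal L$. For (\ref{dn}) we have $E(q)=q^p/p'$ and $E^*(t)=t^{p'}/(p'(p-1)^r)$, which gives (\ref{second}).
\end{proof}

The second replacement needs no product structure. It shows that the functional $\J$ itself still gives the speed, as a saddle value. For a measurable, locally bounded function $a\ge0$ on $(0,1)$ put
\[
g=\exp\Big(-\int_{1/2}^uaf\,ds\Big),\qquad \Psi(u,a)=\inf_{y>0}\big[ay+\rho(u,y)\big],\qquad
\J(a_+,a_-)=\frac{\int_0^1gf\,\Psi(u,a)\,du}{\int_0^1g\,du},
\]
where $a_\pm$ is the restriction of $a$ to the set $\{\pm f>0\}$. We admit only those $a$ for which $g$ is integrable. Where $f>0$ we have $h=afg$ and $gf\Psi=\Phi$, in agreement with (\ref{J}).

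\begin{theorem}\label{saddle}
Let $A$ be regular and satisfy (C). Assume that $f\ge0$ near $u=1$, and that either $f\le0$ near $u=0$ or $f\ge0$ near $u=0$. If a front exists, then
\[
c_*=\sup_{a_+}\inf_{a_-}\J(a_+,a_-)=\inf_{a_-}\sup_{a_+}\J(a_+,a_-).
\]
\end{theorem}

\begin{proof}
The function $g$ is bounded near $1$, and also near $0$ if $f\le0$ there. So admissibility is a condition on $a_+$ alone. For any solution $y$ of (\ref{ode}),
\begin{equation}\label{id2}
gf\,\big[ay+\rho(u,y)\big]=cg-(gy)'.
\end{equation}
Moreover $0\le\Psi(u,a)\le ay+\rho(u,y)$, and by convexity the second inequality is an equality for $a=a^y\equiv-\partial_y\rho(u,y(u))$.

Let $y$ be a front of speed $c$. Then $gy\to0$ at both endpoints: either $g$ is bounded there, or $f\ge0$ near $0$, in which case $g$ is nonincreasing and $y\le cu$ near $0$. Since $f$ has one sign near each endpoint, the left side of (\ref{id2}) is integrable, with integral $c\int g$. Hence $\J$ is well defined, and $\J(a_+,a^y_-)\le c$ for all $a_+$. This gives $\sup\inf\J\le\inf\sup\J\le c_*$. If $f\le0$ near $0$, then $a^y_+$ is admissible and $\J(a^y_+,a_-)\ge c\ge c_*$ for all $a_-$, which finishes this case.

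Now let $f\ge0$ near $0$. Fix a front $\bar y$, of speed $\bar c$, and let $c<c_*$. The existence of $\bar y$ implies that $f_+\rho(\cdot,\eta)$ is integrable for every $\eta>0$. Solve (\ref{ode}) with speed $c$ backwards from the value $\eps$ at $u=1$. The solution stays above $\bar y$, because at the last contact point the difference would have derivative $c-\bar c<0$. It satisfies (\ref{upper}) with $R(s,\eta)$ replaced by $|c|+f_+(s)\rho(s,\eta)$. As $\eps\to0$, a subsequence converges to a bounded solution $Z\ge\bar y$ with $Z(1)=0$. Since $Z-cu$ is monotone near $0$, the limit $Z(0)$ exists. It is positive because $c<c_*$.

By convexity, $a^Z\le2\rho(u,Z/2)/Z$, so $a^Zf$ is integrable near $0$. Hence $a^Z_+$ is admissible and $0<g(0)<\infty$. For $a_+=a^Z_+$ and any $a_-$ we have $f\Psi\ge f\,[aZ+\rho(u,Z)]$, and (\ref{id2}) gives
\[
\int_0^1gf\Psi\,du\ge c\int_0^1g\,du+g(0)Z(0).
\]
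So $\sup\inf\J\ge c$ for every $c<c_*$.
\end{proof}

\section*{Appendix}

Here we prove parts ii) and iii) of Theorem \ref{dnthm}. Reaction terms with logarithmic corrections at $u=0$ have been studied, for linear diffusion and with other aims, in \cite{BH}.

Let $\kappa>0$ and $\lambda=c_0/p$, so that $\lambda^{p'}=r\kappa$. Put $t=-\log u$, and for a front $y$ of speed $c_0$ write
\[
y=\lambda u\,(1+\zeta(t)),\qquad F=\kappa u^r(1-\eta(t)).
\]
Since $0<y\le c_0u$, we have $-1<\zeta\le p-1$. Equation (\ref{ode}) becomes
\begin{equation}\label{zeta}
\dot\zeta=G(\zeta,\eta)\equiv1+\zeta-p+(p-1)(1-\eta)(1+\zeta)^{-r}.
\end{equation}
The function $G$ is decreasing in $\eta$, and for small arguments
\begin{equation}\label{exp}
G(\zeta,\eta)=\frac{p'}2\,\zeta^2-(p-1)\,\eta+O(|\zeta|^3+|\zeta\eta|).
\end{equation}
If $c_*=c_0$, the function $\tilde g$ of (\ref{gt}) satisfies
\begin{equation}\label{ug}
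\frac{d}{dt}\log(u\tilde g)=(1-\eta)(1+\zeta)^{-p'}-1,\qquad \int_0^1\tilde g\,du=\int_0^\infty u\tilde g\,dt .
\end{equation}

\medskip\noindent
{\bf Proof of ii).} Hypothesis (\ref{log}) says that $\eta\le\bar\eta\equiv3/(2pt^2)$ for large $t$. Let $\bar\zeta=1/(p't)+t^{-3/2}$. By (\ref{exp}), for large $t$,
\[
G(\bar\zeta,\bar\eta)=-\frac1{p't^2}+t^{-5/2}+O(t^{-3})\ \ge\ -\frac1{p't^2}-\frac32\,t^{-5/2}=\frac{d\bar\zeta}{dt}.
\]
For $0\le\zeta\le p-1$ we have $\partial_\zeta G(\zeta,\bar\eta)\ge1-(1+\zeta)^{-1}\ge\zeta/p$. Suppose that $\Delta=\zeta-\bar\zeta$ is positive at some large time. From then on
\[
\dot\Delta\ge G(\zeta,\bar\eta)-G(\bar\zeta,\bar\eta)\ge\frac{\Delta^2}{2p},
\]
so $\Delta$ blows up, contrary to $\zeta\le p-1$. Hence $\zeta\le\bar\zeta$ for large $t$, and (\ref{ug}) gives
\[
\frac{d}{dt}\log(u\tilde g)\ge-p'\bar\zeta-\bar\eta=-\frac1t-O(t^{-3/2}).
\]
Thus $u\tilde g\ge C/t$ with $C>0$, and $\tilde g$ is not integrable. By Theorem \ref{max} i) there is no maximizer.

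\medskip\noindent
{\bf Proof of iii).} Let $m=r$, that is $\gamma=0$, and fix $\kappa>0$ and $\alpha>1/p'$. Choose a smooth positive function $y$ on $(0,1)$ with $y'<c_0$, such that $y=\lambda u(1+\alpha/t)$ near $0$ and $y=(1-u)^k$ near $1$, where $k\ge2\max(1,p-1)$. Define $F=(c_0-y')\,y^r$ and $f=F/(mu^{m-1})$. Then $f>0$ in $(0,1)$ and $y$ is a front of speed $c_0$. Solving (\ref{zeta}) for $\eta$, with $\zeta=\alpha/t$, shows that $\eta$ is a smooth function of $1/t$ and
\[
\eta=\frac{\beta}{t^2}+O(t^{-3}),\qquad \beta=\frac{\alpha+p'\alpha^2/2}{p-1}.
\]
In particular $F/u^r\to\kappa$, so $c_*=c_0$ and $y=y_*$. Near $0$ we have $f=\kappa u(1-\eta)/m$, and it follows that $f\in C^1[0,1]$ with $f(0)=f(1)=0$. By (\ref{ug}), $u\tilde g$ is comparable to $t^{-p'\alpha}$, which is integrable at infinity. Hence the supremum is attained. As $\alpha$ decreases to $1/p'$, $\beta$ decreases to $3/(2p)$, which proves iii). \qed

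\end{document}
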